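\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\noindent\textit{\textbf{#1}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{1.5cm}
\begin{center}
{\bf\Large Exact Late-Time Attractors for a Brane with a\\ Non-Minimally Coupled Bulk Scalar}

\bigskip\bigskip
{\bf Abstract}
\end{center}
We study a flat Friedmann brane and a bulk scalar with curvature coupling $f(\phi)R$ as a five-dimensional initial value problem, with full back-reaction. For every value of the coupling parameter $\xi$, and every scalar mass above an explicit threshold, we prove that the accelerating cosmologies $a\propto t^\nu$ attract all sufficiently close initial data of the same symmetry. No ansatz is made for the bulk profile of the scalar. On the brane $t^{\nu\Delta}\phi$ has a limit, non-zero for an open set of data, where $\Delta$ is the anti-de Sitter scaling dimension of the field. We also determine the leading behaviour of the second normal derivative of $\phi$, and prove stability for a brane with ordinary matter and a small residual cosmological constant. Below the mass threshold the late-time vacuum is unstable.
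\end{titlepage}

\section{Introduction}

The observed acceleration of the cosmic expansion~\cite{SN} has prompted the study of many extensions of four-dimensional gravity. Among them are models in which our universe is a \textit{brane} in a five-dimensional \textit{bulk}~\cite{RS}. If the bulk holds only a cosmological constant, its state enters the Friedmann equation through a single number, the amplitude of \textit{dark radiation}~\cite{BDEL}. A bulk scalar makes the problem much harder, because waves can leave the brane and arrive at it, and the brane equations no longer close.

Bogdanos, Dimitriadis and Tamvakis~\cite{BDT} obtained these equations for a coupling $f(\phi)R$. They contain an unknown function $\hat\phi''$, the regular part of the second normal derivative of the scalar. For $f=2M^3(1-\xi\phi^2/2)$, $V=\mu^2\phi^2/2$ and brane matter with $-1<w<-1/3$, those authors postulated $\hat\phi''\propto\ddot\phi$ or $\hat\phi''\propto\phi$. They found approximate accelerating solutions $a\propto t^\nu$, $\phi\propto t^{-\alpha}$, subject to an upper bound on $\xi$. The bulk equations were not solved.

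Exact bulk solutions are known for special potentials and configurations~\cite{LR,KNP}. Langlois and Rodr\'{\i}guez-Mart\'{\i}nez~\cite{LR} posed the problem of finding generic solutions and their attractors. A test scalar has been analysed on a flat brane~\cite{FP} and on a de Sitter brane~\cite{HTS,LS}, in the latter case rigorously by Bachelot~\cite{Ba}. With back-reaction, there are attractor results for exponential potentials that rely on linearization, separability or a gradient expansion~\cite{MC,LSe}, and there are numerical evolutions of two-brane systems~\cite{BC}. Nonlinear stability theorems exist for anti-de Sitter black holes without a brane~\cite{HS,DW}. We know of no such theorem for an expanding brane with a bulk scalar.

Here we prove one for the model of~\cite{BDT}. Put $k=\sigma/24M^3$, where $\sigma$ is the brane tension, and $\zeta=16M^3\xi=3\xi/2\xi_c$, where $\xi_c$ is the conformal coupling. Our only condition on $\xi$ and $\mu$ is
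\begin{equation}
\frac{\mu^2}{k^2}>\begin{cases}\zeta(\zeta-\frac32)\,,&\zeta\le2\,,\\[2pt] \frac52\zeta-4\,,&\zeta\ge2\,.\end{cases}\label{range}
\end{equation}
We show that all sufficiently small late-time data evolve into exact solutions of the five-dimensional equations, smooth throughout the region that can influence the brane. On the brane
\begin{equation}
a\propto t^\nu\,,\qquad \phi=\big(\phi_\infty+o(1)\big)\,a^{-\Delta}\,,\qquad
\Delta=2+\sqrt{4+\frac{\mu^2}{k^2}-\frac{15\,\xi}{4\,\xi_c}}\label{main}
\end{equation}
as $t\to\infty$, with $\nu=2/[3(1+w)]$. Thus there is no bound on $\xi$ alone, and the decay exponent is $\alpha=\nu\Delta$.

The article is organized as follows. Section 2 sets out the model and the bulk equations. Section 3 adds the brane equations and formulates a closed initial value problem. Section 4 proves a uniform estimate for the scalar field near a slowly moving brane. Section 5 uses it to construct the nonlinear solutions and examines what happens when (\ref{range}) fails.

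\section{General Framework}

We work with a $\mathcal Z_2$-symmetric bulk and the action
\begin{equation}
\mathcal S=\int d^5x\sqrt{-G}\Big\{f(\phi)\mathcal R-\Lambda-\tfrac12(\nabla\phi)^2-V(\phi)\Big\}
+\int d^4x\sqrt{-g}\,\big\{-\sigma+\LL^{(m)}\big\}\,.
\end{equation}
The tension is positive and tuned, $\Lambda=-\sigma^2/24M^3$, and we use units with $k=1$. The coupling and the potential are any smooth functions of the form
\[
f=2M^3\hat f\,,\qquad \hat f=1-\tfrac12\xi\phi^2+O(\phi^3)\,,\qquad V=\tfrac12\mu^2\phi^2+O(\phi^3)\,.
\]
The brane carries finitely many conserved fluids,
\begin{equation}
\rho(a)=\sum_i\rho_i\,a^{-3(1+w_i)}\,,\qquad\rho_i>0\,,\qquad -1\le w\equiv\min_iw_i<-\tfrac13\,.
\end{equation}
Dust and radiation may be among them. A component with $w=-1$ is the same as a tension above its tuned value.

We pass to the Einstein frame by setting $\tilde G_{MN}=\hat f^{2/3}G_{MN}$ and
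\[
\chi=\int_0^\phi\sqrt{\frac{3f+8f'^2}{18f^2}}\,d\phi\,,\qquad U(\chi)=\frac{\Lambda+V}{12M^3\hat f^{5/3}}\,.
\]
The bulk action becomes $12M^3\int\sqrt{-\tilde G}\,\{\frac16\tilde{\mathcal R}-\frac12(\tilde\nabla\chi)^2-U\}$, so that
\begin{equation}
\tilde{\mathcal R}_{MN}=3\,\partial_M\chi\,\partial_N\chi+2U\tilde G_{MN}\,,\qquad\tilde\Box\chi=U'\,.\label{EE}
\end{equation}
Here $U=-2+\frac12m^2\chi^2+O(\chi^3)$ with $m^2=\mu^2-\frac52\zeta$. We abbreviate
\[
s=\sqrt{4+m^2}\,,\qquad\Delta=2+s\,,\qquad q=s^2-\tfrac14\,,\qquad b=\zeta-\tfrac32\,.
\]
Condition (\ref{range}) says precisely that $s$ is real and $s>\max(0,2-\zeta)$.

We use null coordinates in the manner of Christodoulou~\cite{Ch},
\begin{equation}
d\tilde s^2=z^{-2}\big(-e^\beta A\,du^2-2e^\beta du\,dz+d\vec x^{\,2}\big)\,,\qquad z\ge z_b(u)\,,
\end{equation}
where $A,\beta,\chi$ depend on $(u,z)$ and the brane lies at $z=z_b(u)$. Light rays leaving the brane have constant $u$. Those approaching it are the integral curves of $D=\partial_u-\frac12A\partial_z$, which we call \textit{characteristics}. The $zz$ and $ij$ components of (\ref{EE}) are
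\begin{equation}
\beta_z=-z\chi_z^2\,,\qquad(z^{-4}A)_z=2z^{-5}e^\beta U\,.\label{radial}
\end{equation}
The scalar equation is $-2\chi_{uz}+3\chi_u/z+(A\chi_z)_z-3A\chi_z/z=e^\beta U'/z^2$. In terms of $\psi=z^{-3/2}\chi$, and with the help of (\ref{radial}), it reads
\begin{equation}
\LL\psi\equiv2\psi_{uz}-(A\psi_z)_z+\frac{Q}{z^2}\psi=0\,,\qquad
Q=e^\beta\Big(\frac{U'}{\chi}-3U\Big)-\frac94A\,.\label{wave}
\end{equation}
In anti-de Sitter space $A=1$, $\beta=0$ and $Q=q$.

The Einstein-frame energy density of the brane, in units of $\sigma$, is
\begin{equation}
\kappa(z,\chi)=\hat f^{-4/3}\Big(1+\frac{\rho(a)}{\sigma}\Big)\,,\qquad a=\frac{\hat f^{-1/3}}{z}\,,
\end{equation}
where $a$ is the physical scale factor. Note that $\kappa_\chi/\chi=\zeta+O(|\chi|+\rho/\sigma)$. Let $n$ be the unit normal pointing into the bulk, and $K_\parallel$, $K_\tau$ the spatial and temporal eigenvalues of the extrinsic curvature. The \textit{junction conditions} are
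\begin{equation}
K_\parallel=-\kappa\,,\qquad K_\tau=-\kappa+z\kappa_z\,,\qquad n(\chi)=\kappa_\chi\,.\label{junction}
\end{equation}
In the original variables the last one is $\phi'=f'(3p-\rho-4\sigma)/(6f+16f'^2)$, with $p$ the pressure, in agreement with~\cite{BDT}.

\section{Evolution Equations on the Brane}

A dot will denote the derivative with respect to the Einstein-frame proper time $\tau$. Put $H=-\dot z_b/z_b$ and $\Gamma=\kappa-H$, which is positive for the data considered below. We fix the coordinate $u$ by taking $\beta=0$ on the brane, and impose there
\begin{gather}
A=\kappa^2-H^2\,,\qquad z_b'\equiv\frac{dz_b}{du}=-\Gamma H\,,\qquad\frac{d\tau}{du}=\frac{\Gamma}{z_b}\,,\label{kin}\\
\dot\chi=\Gamma z\chi_z-\kappa_\chi\,,\label{chidot}\\
\dot H+2H^2=2\kappa^2-z\kappa\kappa_z+U-\tfrac12\dot\chi^2-\tfrac12\kappa_\chi^2\,.\label{Hdot}
\end{gather}
By (\ref{kin}) we have $n=\Gamma z\partial_z-\partial_\tau$ and $K_\parallel=-n(\ln z)=-\kappa$. Hence (\ref{chidot}) is the scalar junction condition. Equation (\ref{Hdot}) is the $nn$ Einstein equation with (\ref{junction}) inserted.

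Let us check that (\ref{radial}), (\ref{wave}) and (\ref{kin})--(\ref{Hdot}) imply all the remaining equations. Let $\EE_{MN}$ be the Einstein tensor minus its scalar source. It is divergence-free because of (\ref{wave}), and (\ref{radial}) states that $\EE_{zz}=\EE_{uz}=0$. The $z$ component of the divergence then gives $\EE_{ij}=0$, and the $u$ component gives $(z^{-3}\EE_{uu})_z=0$. On the brane put $d=K_\tau+\kappa-z\kappa_z$. The Gauss and Codazzi equations give
\begin{align*}
\tfrac13\EE_{nn}&=K_\parallel(K_\parallel+K_\tau)-\dot H-2H^2-\tfrac12\dot\chi^2-\tfrac12\kappa_\chi^2+U=-\kappa d\,,\\
\tfrac13\EE_{\tau n}&=H(K_\tau-K_\parallel)-\dot K_\parallel-\dot\chi\kappa_\chi=Hd\,.
\end{align*}
Their sum vanishes, since $\partial_\tau+n\propto\partial_z$. Therefore $d=0$, which is the missing junction condition. It follows that $\EE_{uu}=0$ on the brane, and so everywhere.

In terms of $\psi$, equation (\ref{chidot}) is
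\begin{equation}
\frac{d}{du}\psi(u,z_b(u))=B_1\psi_z-\frac{B_0}{z_b}\psi\,,\qquad
B_1=\Gamma^2\,,\quad B_0=\Gamma\Big(\frac{\kappa_\chi}{\chi}-\frac32\kappa\Big)\,.\label{bc}
\end{equation}
To obtain a first order Friedmann equation, let $\kappa_0=\kappa(z,0)$ and $H_0^2=\kappa_0^2-1$, and define a \textit{dark radiation variable} $\CC$ by
\begin{equation}
H^2=H_0(z_b)^2+\CC z_b^4\,.\label{Fried}
\end{equation}
Then (\ref{Hdot}) gives
\begin{equation}
\dot\CC=\frac{H}{z_b^4}\Big[2U+4+(4-z\partial_z)(\kappa^2-\kappa_0^2)-\dot\chi^2-\kappa_\chi^2\Big]\,,\label{Cdot}
\end{equation}
where $\partial_z$ acts at fixed $\chi$.

We shall solve the equations in the region
\begin{equation}
\Omega=\{u\ge0\,,\ z_b(u)\le z\le Z(u)\}\,,\qquad Z=\int_0^{z_b}\frac{dz}{H_0(z)}\,.
\end{equation}
The integral converges because $w<-1/3$. A common rescaling of $u,z,\vec x$ sets $Z(0)=1$. We shall find $Z'\approx-1$ and $A\approx1$, so that $z=Z$ is a spacelike future boundary. Every past-directed causal curve from the brane therefore stays in $\Omega$ until it meets $u=0$.

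The initial data are the numbers $z_b$ and $H>0$, together with an \textit{arbitrary} smooth function $\chi(0,z)$. Local existence and uniqueness follow from the usual iteration along characteristics. The unknowns are $\psi_z$ and the brane values $z_b,H,\chi$. From them $\psi,\beta,A,A_z,Q$ are found by integrating away from the brane, by maps that are locally Lipschitz in every $C^j$ norm. Equation (\ref{wave}) is the transport equation $2D\psi_z=A_z\psi_z-Q\psi/z^2$. Its characteristics leave $\Omega$ through both boundaries, so it needs no boundary data. For a short time the iterates are bounded in $C^1$ and contract in $C^0$, and higher derivatives obey linear equations. The smooth solution continues as long as $\psi_z$ is bounded in $C^1$, $z_b$ is bounded away from zero, and $\chi$, $H$ and $A-1$ remain small.

\section{Late Time Behaviour of the Scalar Field}

In this section we regard (\ref{wave}) and (\ref{bc}) as a linear problem with given coefficients. Define
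\begin{equation}
\Psi=z^{s+1/2}\big(1+r\,x^{2s}\big)\,,\qquad x=\frac{z_b}{z}\,,\qquad r=\frac{s+2-\zeta}{s-2+\zeta}\,,\qquad h=\frac\psi\Psi\,.\label{Psi}
\end{equation}
Then $\Psi_{zz}=q\Psi/z^2$, and $P=z\Psi_z/\Psi$ equals $b$ on the brane. Thus $\Psi$ is the static solution for a brane at rest. Condition (\ref{range}) gives $1+r=2s/(s-2+\zeta)>0$, so $\Psi$ is positive and comparable to $z^{s+1/2}$.

Put $\theta=\min(1,2s)$. Fix an integer $J\ge s+6$ and a number $0<\delta<\theta/2$ such that $p\equiv s+\frac12+\delta$ is not an integer. If $w>-1$ we also require $\delta\le\theta/\nu$. On a slice of constant $u$ let
\[
|h|_u=\sup_z|h|\,,\qquad[h]_u=\sum_{j=1}^J\sup_z\,z^{j-\delta}|\partial_z^jh|\,.
\]
We shall bound $[h]_u$ uniformly in time. Following Simon's scaling method~\cite{Si}, we reduce the estimate to a rigidity property of a limiting problem. The energy used for that problem is of the kind introduced by Breitenlohner and Freedman~\cite{BF}; see also~\cite{HW}. The letter $C$ denotes constants that may change from line to line.

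\head{Lemma 1.} \textit{Let $0\le z_*\le1$, and let $\Psi$ be given by (\ref{Psi}) with $z_b=z_*$. Let $h$ and its first $J-1$ derivatives in $z$ be continuous on}
\[
W=\{u\le0\,,\ z>0\,,\ z_*\le z\le1-\tfrac34u\}\,,
\]
\textit{with}
\[
|\partial_z^jh|\le Cz^{\delta-j}\quad(1\le j<J)\,,\qquad|h(u,z)-h(u',z)|\le C(z+|u-u'|)^\delta\,.
\]
\textit{Suppose that $\omega=\Psi h$ is a distributional solution of}
\begin{equation}
2\omega_{uz}=\omega_{zz}-q\,\omega/z^2\,,\label{model}
\end{equation}
\textit{and that $h_u=h_z$ at $z=z_*$ if $z_*>0$. Then $h_z=0$.}

\medskip\noindent\textit{Proof.} Take $\varphi\in C_c^\infty(0,1)$ and form the convolutions in $u$, $h_l=\varphi^{(l)}*h$ and $\omega_l=\Psi h_l$. They solve the same problem, $\partial_uh_l=h_{l+1}$, and $|h_l|\le C(1+z)^\delta$ for $l\ge1$. For $z\ge1$ and $l\ge1$ we claim that
\[
|\partial_z^j\omega_l|\le Cz^{\max(p+1-l,\,0)-j}\,,\qquad0\le j\le J-l\,.
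\]
For $l=1$ this follows from the hypotheses. The identity $2\partial_z\omega_{l+1}=\partial_z^2\omega_l-q\omega_l/z^2$ gives the induction step for $j\ge1$, and integration from $z=1$ gives it for $j=0$. Fixing $l=\lceil p\rceil+1$, we obtain
\begin{equation}
|\omega_l|+z|\partial_z\omega_l|+|\omega_{l+1}|+z^2|\partial_z\omega_{l+1}|\le C\,,\qquad z\ge1\,.\label{far}
\end{equation}

Equation (\ref{model}) is $2\Psi(\Psi h_u)_z=(\Psi^2h_z)_z$. For a smooth solution, multiplication by $h_u$ gives
\begin{equation}
\partial_u(\Psi^2h_z^2)=2\,\partial_z\big[\Psi^2h_u(h_z-h_u)\big]\,.\label{energy}
\end{equation}
Let $E(u)=\int\Psi^2(\partial_zh_l)^2dz$ on the slices of $W$. The integrand equals $(\partial_z\omega_l-P\omega_l/z)^2$. Uniformly in $u$, it is $O(z^{-2})$ for large $z$ and $O(z^{2s+2\delta-1})$ for small $z$, so $E$ is bounded. There is no flux at the inner end: for $z_*>0$ this is the boundary condition, and for $z_*=0$ the flux is $O(z^{2s+\delta})$. The outer end contributes $\Psi^2(2h_uh_z-2h_u^2-\frac34h_z^2)\le0$, evaluated on $h_l$. Hence $E$ is non-increasing and has a finite limit $E_-$ as $u\to-\infty$.

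We show that $E_-=0$. A subsequence of the translates $\omega_l(u-i,z)$, $i\to\infty$, converges locally in $C^2$, together with its $u$-derivatives, to a solution $\bar\omega=\Psi\bar h$ defined for all $u$ and all $z>z_*$. By dominated convergence its energy is $E_-$ at every $u$. Put $g=\bar\omega_u$. By (\ref{far}) and (\ref{energy}), the derivative of this energy is $-2g(u,\infty)^2$. Thus $g(u,\infty)=0$, and so $|g|+z|g_z|\le C/z$ for $z\ge1$.

Let $v$ be the convolution of $g$ in $u$ with a function whose Fourier transform lies in $C_c^\infty(\mathbb R\setminus\{0\})$. Then $v_u,v_z\to0$ uniformly as $z\to\infty$. Also $\sup_u|v|\le C\sup_u|v_u|$, because $v$ is the convolution of $v_u$ with an integrable kernel. Equation (\ref{model}) can be written in the two forms
\[
(\partial_z-2\partial_u)v_z=qv/z^2\,,\qquad\partial_z(v_z-2v_u)=qv/z^2\,.
\]
Integrating both from infinity, we find that $y(z)=\sup_u|v_z|+\sup_u|v_z-2v_u|$ obeys
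\[
y(z)\le C\int_z^\infty y(z')\,z'^{-2}dz'\,.
\]
Gronwall's inequality gives $y=0$, so $v=0$. The Fourier transform of $g$ in $u$ is therefore supported at zero. Being bounded, $g$ is independent of $u$. Since $\bar\omega$ is bounded in $u$ as well, $g=0$. Then $\Psi^2\bar h_z$ is independent of $z$ and vanishes at the inner end, so $E_-=0$.

It follows that $E\equiv0$ for every $\varphi$. Thus $h_z$ is a bounded polynomial in $u$, and hence independent of $u$. Now $\partial_zh_1=0$, and the equation for $h_0$ says that $\Psi^2(h_1-\partial_zh_0)$ is independent of $z$. It vanishes at the inner end. So $\partial_zh_0=h_1$ depends on neither $u$ nor $z$. As it tends to zero for large $z$, we conclude that $h_z=0$. \hfill$\square$

\head{Lemma 2.} \textit{There are constants $\epsilon_0,C_0>0$, depending only on $s,\zeta,\delta,J$, with the following property. Let $\psi$ be a smooth solution of (\ref{wave}) and (\ref{bc}) on $0\le u\le u_1$, $z_b\le z\le Z$, where $0<4z_b\le Z\le1$ and $Z'\le-\frac34$. Suppose that, for some $\epsilon\le\epsilon_0$ and all $0\le j\le J$,}
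\begin{equation}
\begin{gathered}
|(z\partial_z)^j(A-1)|+|(z\partial_z)^j(Q-q)|+|z_b'|\,x^{2s-1}\le\epsilon z^\delta\,,\\
|B_1-1|+|B_0-b|\le\epsilon z_b^\delta\,.
\end{gathered}\label{hyp}
\end{equation}
\textit{Then, with $I=[h]_0+\epsilon|h|_0$,}
\begin{equation}
[h]_u\le C_0I\,,\qquad|h(u,z)-h(u',z')|\le C_0I\,(z+z'+|u-u'|)^\delta\,.\label{est}
\end{equation}
\textit{In particular $|h|_u\le|h|_0+2C_0I$.}

\medskip\noindent\textit{Proof.} Let $N_0=\sup|h|$ and $N_j=\sup z^{j-\delta}|\partial_z^jh|$ for $j\ge1$, the suprema being over the whole region. Put $N=N_1+\epsilon N_0$. Since $\Psi_u=2sr\,z_b'x^{2s-1}z^{s-1/2}$, the hypotheses give
\begin{equation}
|\partial_z^j\LL\Psi|\le C\epsilon z^{p-2-j}\,,\qquad j<J\,.\label{LPsi}
\end{equation}
For the brane value $c(u)=h(u,z_b(u))$, condition (\ref{bc}) becomes
\begin{equation}
c'=B_1h_z+\big(B_1b-B_0-(s+\tfrac12)z_b'\big)\frac{c}{z_b}\,,\qquad\text{so that}\quad|c'|\le CNz_b^{\delta-1}\,.\label{cprime}
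\end{equation}

\textit{Step 1: variation of $h$.} On a slice, $|h(u,z)-c(u)|\le N_1z^\delta/\delta$. Next follow a characteristic backwards. Along it $z$ grows at a rate between $\frac14$ and $\frac34$, and it stays in the region until $u=0$. Choose $L$ such that $P\ge\frac12$ for $z\ge Lz_b$. For small $\epsilon$, the characteristic leaves the zone $z\le Lz_b$ within a time $4Lz_b$ and does not return. During that time $h$ changes by at most $CNz_b^\delta$, by (\ref{cprime}). Outside the zone put $Y=\psi_z/\Psi_z=h+zh_z/P$. Then
\[
2\Psi_z\,DY=Q\Psi\,(Y-h)/z^2-Y\LL\Psi\,,\qquad\text{so that}\quad|DY|\le CNz^{\delta-1}\,.
\]
Thus $h$ has changed by at most $CNz^\delta$ when the characteristic reaches $z$. Together with the bound on a slice, this gives the second inequality in (\ref{est}) with $CN$ in place of $C_0I$. In particular $N_0\le|h|_0+CN$, and so $N\le C(N_1+I)$ for small $\epsilon$.

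\textit{Step 2: higher derivatives.} Fix a point, let $\bar c$ be the value of $h$ there, and put $\omega=\psi-\bar c\,\Psi$. On the backward characteristic from this point, Step 1 gives $|\partial_z^j\omega|\le Cz^{p-j}(N+N_1+\dots+N_j)$. Differentiating $\LL\omega=-\bar c\,\LL\Psi$ a total of $J-1$ times, we find
\[
|D\,\partial_z^J\omega|\le Cz^{p-J-1}\big(N+N_2+\dots+N_{J-1}+\epsilon N_J\big)\,.
\]
Since $J>p$, the integral along the characteristic is dominated by its lower end. The value of $|\partial_z^J\omega|$ at $u=0$ is at most $Cz^{p-J}(I+N)$. After absorbing $\epsilon N_J$ we obtain $N_J\le C(I+N_1+\dots+N_{J-1})$. Every point lies in an interval $[z_1,2z_1]$ contained in its slice. Interpolation on these intervals bounds $N_2,\dots,N_{J-1}$ by an arbitrarily small multiple of $N_J$ plus a multiple of $N_1$. Hence
\begin{equation}
N+N_2+\dots+N_J\le C(I+N_1)\,.\label{top}
\end{equation}

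\textit{Step 3: $N_1\le CI$.} If this fails, there is a sequence of problems, labelled by $i$, with $\epsilon_i\to0$, $N_1=1$ and $I_i\to0$. By Step 1 also $\epsilon_iN_0\to0$. Let $N_1$ be attained at $(u_i,z_i)$, and set
\[
h^{(i)}(u,z)=z_i^{-\delta}\big[h(u_i+z_iu,\,z_iz)-h(u_i,z_i)\big]\,,\qquad|h^{(i)}_z(0,1)|=1\,.
\]
Along a subsequence, $z_b(u_i)/z_i\to z_*\in[0,1]$ and $u_i/z_i\to T\in[0,\infty]$. The rescaled brane tends locally uniformly to $z=z_*$, and the rescaled outer boundary lies at or beyond $z=1-\frac34u$. By Step 1 and (\ref{top}), the $h^{(i)}$ obey the bounds of Lemma 1 uniformly, including the one with $j=J$. Let $\omega^{(i)}$ be $h^{(i)}$ times the rescaled $\Psi$. By (\ref{hyp}) and (\ref{LPsi}), it solves (\ref{model}) up to errors that tend to zero locally uniformly in $z>0$.

This equation makes the functions $\omega^{(i)}_z$ locally Lipschitz in $(u,z)$, uniformly in $i$. The $\omega^{(i)}$ are then equicontinuous too. For $z_*>0$ this follows from (\ref{cprime}), and for $z_*=0$ it follows from $\omega^{(i)}=O(z^{s+1/2})$ near $z=0$. A subsequence of the $h^{(i)}$ therefore converges locally uniformly, with $J-1$ derivatives in $z$. The limit solves (\ref{model}) and, by (\ref{cprime}), the boundary condition of Lemma 1.

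If $T<\infty$, then $h^{(i)}_z\to0$ on the initial slice, because $I_i\to0$. For $T=0$ this already contradicts equicontinuity. For $0<T<\infty$ the limit is constant on $u=-T$, and we extend it by that constant to $u<-T$. The extension is still a solution, since (\ref{model}) is of first order in $u$. For every $T>0$, Lemma 1 now gives $h_z=0$ for the limit, contradicting $|h_z(0,1)|=1$. Thus $N_1\le CI$, and Steps 1 and 2 give (\ref{est}). \hfill$\square$

\section{A Class of Exact Solutions}

We return to the nonlinear problem. The initial time is taken late enough that the component with index $w$ supplies at least half of $\rho$. The data are assumed to satisfy
\begin{equation}
|h|_0+[h]_0+|\CC(0)|+H_0(z_b(0))\le\eta\,.\label{data}
\end{equation}
The constants below do not depend on $\eta$ or on the amplitudes $\rho_i$.

\head{Theorem.} \textit{Assume (\ref{range}). Put $\gamma=\Delta$ if $w>-1$, and fix any $2<\gamma<\Delta$ if $w=-1$. For sufficiently small $\eta$, all smooth data obeying (\ref{data}) give a unique smooth solution of (\ref{EE}) and (\ref{junction}) on the whole of $\Omega$. The brane expands for infinite cosmic time $t$, and on it}
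\begin{equation}
\phi=O(a^{-\gamma})\,,\qquad
\Big(\frac1a\frac{da}{dt}\Big)^2=k^2\Big(\frac{2\rho}{\sigma}+\frac{\rho^2}{\sigma^2}\Big)+\frac{\CC_\infty}{a^4}+O(a^{-2\gamma})\label{result}
\end{equation}
\textit{for a constant $\CC_\infty$. If $w>-1$, then $a/t^\nu$ has a positive limit, $d^2a/dt^2>0$ at late times, and}
\begin{gather}
\phi=a^{-\Delta}\big[\phi_\infty+O(t^{-\delta(\nu-1)})\big]\,,\label{phi}\\
\hat\phi''=\Big(\mu^2+\frac{\xi\sigma^2}{24M^3}\Big)\phi+O(a^{-\Delta-\delta})\,.\label{phipp}
\end{gather}
\textit{The constant $\phi_\infty$ is non-zero whenever $[h]_0<\eta\,|h(0,z_b(0))|$.}

\medskip\noindent\textit{Proof.} Consider the largest interval of $u$ on which the solution exists and obeys
\begin{equation}
|(z\partial_z)^j\chi|\le\eta^{1/2}z^\gamma\quad(0\le j\le J)\,,\qquad|\CC|\le\eta^{1/2}\,.\label{boot}
\end{equation}
We shall improve $\eta^{1/2}$ to $C\eta$ in both bounds. From (\ref{radial}), (\ref{kin}) and (\ref{Fried}) we have $|(z\partial_z)^j\beta|\le C\eta z^{2\gamma}$ and
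\[
\frac{A-1}{z^4}=-\CC+\frac{\kappa^2-\kappa_0^2}{z^4}\bigg|_{z_b}+\int_{z_b}^z\frac{2e^\beta U+4}{z'^5}\,dz'\,.
\]
Since $\gamma>2$, the integral is $O(\eta)$. Hence
\[
|(z\partial_z)^j(A-1)|+|(z\partial_z)^j(Q-q)|\le C\eta^{1/2}z^2\,,\qquad j\le J\,.
\]
From now on $H_0$ means $H_0(z_b)$. It is increasing in $z_b$ and comparable to a multiple of $z_b^{3(1+w)/2}$, so
\begin{equation}
z_b/H_0\le Z\le Cz_b/H_0\,.\label{Zsize}
\end{equation}
In particular $z_b\le H_0\le\eta$, and (\ref{Fried}) gives $H=H_0(1+O(\eta^{1/2}))$. It follows that $Z'=-1+O(\eta^{1/2})$, that $4z_b\le Z$, and that $|z_b'|+|B_1-1|+|B_0-b|\le CH_0$. Also $x\ge H_0/C$ in $\Omega$, so $|z_b'|x^{2s-1}\le CH_0^\theta$. The left-hand sides of (\ref{hyp}) are therefore at most
\begin{equation}
C\big(\eta^{1/2}z^2+H_0^\theta\big)\,.\label{errors}
\end{equation}
Finally, (\ref{chidot}) and (\ref{Cdot}) give $|d\CC/dz_b|\le C\eta z_b^{2\gamma-5}$, whence $|\CC|\le C\eta$. It remains to improve the bound on $\chi=z^{3/2}\Psi h$.

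\head{Case 1: $-1<w<-1/3$.}

By (\ref{Zsize}), $z_b$ and $H_0$ are comparable at $u=0$. Thus $H_0\le C\eta^{1-1/\nu}z_b^{1/\nu}$ at all later times. As $\delta\le\theta/\nu$, hypothesis (\ref{hyp}) holds with $\epsilon=C(\eta^{1/2}+\eta^{\theta(1-1/\nu)})$. Lemma 2 gives $|h|_u+[h]_u\le C\eta$, and so $|(z\partial_z)^j\chi|\le C\eta z^\Delta$.

\head{Case 2: $w=-1$.}

Now $H_0$ does not tend to zero, and we apply Lemma 2 repeatedly. We may assume $C_0\ge1$. Define $\ell$ by $C_0\ell^\delta=\frac12$, and cut $\Omega$ into strips on which $Z$ falls from $\ell^i$ to $\ell^{i+1}$. On the $i$-th strip rescale $(u,z)$ by $\ell^{-i}$, which preserves the form of (\ref{wave}) and (\ref{bc}). In the rescaled strip $z\ge\ell H_0/C$. By (\ref{errors}), hypothesis (\ref{hyp}) then holds with $\epsilon=C(\eta^{1/2}+\eta^{\theta-\delta})$, independently of $i$.

Let $X_i$ and $S_i$ be the rescaled values of $|h|_u$ and $[h]_u$ at the start of the strip. Lemma 2 gives
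\[
X_{i+1}\le X_i+2C_0(S_i+\epsilon X_i)\,,\qquad S_{i+1}\le\tfrac12(S_i+\epsilon X_i)\,.
\]
So $X_i+4C_0S_i$ grows by at most a factor $1+4C_0\epsilon$ per strip. For small $\eta$ this factor is below $\ell^{\gamma-\Delta}$. In the original coordinates $z\le\ell^i$ on the $i$-th strip. Hence $|(z\partial_z)^jh|\le C\eta z^{\gamma-\Delta}$ and $|(z\partial_z)^j\chi|\le C\eta z^\gamma$.

\medskip
In both cases (\ref{boot}) is strictly improved. By the continuation criterion of Section 3, the solution exists until $z_b$ and $Z$ reach zero. This happens at a finite $u_\infty$, but at infinite proper time, since $d\tau=-dz_b/(z_bH)$. The bound on $d\CC/dz_b$ gives $\CC=\CC_\infty+O(z_b^{2\gamma-4})$. The physical variables are $a=\hat f^{-1/3}/z_b$ and $dt=\hat f^{-1/3}d\tau$, where $\hat f-1$ and $d\hat f/d\tau$ are $O(z_b^{2\gamma})$. Thus (\ref{Fried}) gives (\ref{result}).

Now let $w>-1$. Integration of (\ref{result}) shows that $a/t^\nu$ has a positive limit. By (\ref{est}), $c(u)$ has a limit $c_\infty$, with $c-c_\infty=O(Z^\delta)$ and $Z=O(t^{1-\nu})$. This is (\ref{phi}), with $\phi_\infty=\sqrt{12M^3}\,(1+r)\,c_\infty$. If $[h]_0<\eta|c(0)|$, then
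\[
|c_\infty-c(0)|\le C(\eta+\epsilon)|c(0)|<|c(0)|\,,
\]
so $\phi_\infty\ne0$.

On the brane $z\chi_z=\zeta\chi+O(z^{\Delta+\delta})$, so (\ref{chidot}) gives $\dot\chi=O(z^{\Delta+\delta})$. Since $\psi_{zz}-q\psi/z^2=2\Psi_zh_z+\Psi h_{zz}$, equation (\ref{wave}) gives $\psi_{uz}=O(z^{p-2})$. Differentiating (\ref{chidot}) along the brane, we get $\ddot\chi=O(z^{\Delta+\delta})$. The scalar equation on the brane,
\[
\chi_{nn}+(3K_\parallel+K_\tau)\kappa_\chi-\ddot\chi-3H\dot\chi=U'\,,
\]
now yields $\chi_{nn}=(m^2+4\zeta)\chi+O(z^{\Delta+\delta})$. The return to the original frame adds only terms of order $z^{2\Delta}$. As $m^2+4\zeta=\mu^2+\xi\sigma^2/24M^3$, this proves (\ref{phipp}). Lastly, (\ref{Hdot}) gives $\dot H/H^2\to-1/\nu>-1$. The change of frame alters $\dot H$ by $O(z^{2\Delta})$, so $d^2a/dt^2>0$ at late times. \hfill$\square$

\medskip
Let us see what happens when the inequality (\ref{range}) is strictly reversed. The flat brane $z_b=1$, which is the late-time limit for $w>-1$, has the linear modes $\psi=e^{\lambda(u+z)}\sqrt z\,K_s(\lambda z)$. Here $K_s$ is the modified Bessel function and $u+z$ is Poincar\'e time. Condition (\ref{bc}) becomes
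\[
\lambda K_s'(\lambda)/K_s(\lambda)=\zeta-2\,.
\]
For real $s\ge0$ the left side runs from $-s$ to $-\infty$ on $\lambda>0$, so there is a root if $s<2-\zeta$. For imaginary $s$ it runs from $+\infty$ to $-\infty$ beyond the largest zero of $K_s$, so there is always a root. In either case there is a normalizable, exponentially growing mode. For $\mu=0$ this is the instability outside $0\le\xi\le\xi_c$ found in~\cite{FP}. The threshold $s=2-\zeta$ is the flat-brane zero-mode condition of~\cite{LS}.

For $\zeta<2$ the threshold can also be seen in the nonlinear equations.

\head{Proposition.} \textit{Let $0<s<2-\zeta$ and $\gamma>2$. For small $\eta$ there are data with $H_0\le\eta$, $\CC=0$ and arbitrarily small $\chi$ whose evolution violates (\ref{boot}).}

\medskip\noindent\textit{Proof.} Suppose that (\ref{boot}) persists. As above, the solution then exists until $z_b\to0$, with $A\approx1$ and $u_\infty\approx1$. The bracket in (\ref{Cdot}) is $[s^2-(2-\zeta)^2+o(1)]\chi^2-\dot\chi^2\le0$, so $\CC\le0$ at all times.

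We use a renormalized Hawking mass, as in~\cite{HW,DW},
\[
\MM=z^{-4}(1+2\chi^2-F)\,,\qquad F=(\tilde\nabla\ln z)^2=e^{-\beta}A\,.
\]
Along a ray of constant $u$, with $\chi'=d\chi/dz$, equations (\ref{radial}) give
\[
-z^5\frac{d\MM}{dz}=(z\chi'-2\chi)^2+s^2\chi^2+(F-1)z^2\chi'^2+O(\chi^3)\ge0\,.
\]
The same identity holds along characteristics, since $F$ and $z$ are scalars and (\ref{EE}) treats the two null directions alike. On the brane $\MM=\CC+(2-\zeta+o(1))\chi^2/z_b^4$.

Take $\chi(0,z)=\varepsilon z^{2-s}$, cut off smoothly between $z=\frac18$ and $z=\frac14$. Choose first $z_b(0)$ and then $\varepsilon$ small. Integrating from the brane, we find that for $z\ge\frac14$ the initial value of $\MM$ is the constant
\[
\MM_0=\varepsilon^2z_b(0)^{-2s}\big(2-\zeta-s+o(1)\big)>0\,.
\]
Characteristics that reach the brane at late times start near $z=\frac12$, so $\MM\ge\MM_0$ on the brane at those times. But there $\MM\le Cz_b^{2\gamma-4}\to0$, a contradiction. \hfill$\square$

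\medskip
We can now assess the two ans\"atze of~\cite{BDT}. The choice $\hat\phi''\propto\ddot\phi$ requires $\mu^2=-\xi\sigma^2/24M^3=-\frac32\zeta k^2$. For every $\xi\ne0$ this lies in the unstable range. The choice $\hat\phi''\propto\phi$ is confirmed at leading order by (\ref{phipp}), with the same coefficient. However, the relation
\[
\alpha(\alpha+1-3\nu)=-3\,\frac{\xi}{\xi_c}\,\nu(2\nu-1)\,,
\]
from which the bound on $\xi$ was inferred there, also requires that $\hat\phi''/\phi$ have no term of order $t^{-2}$. The exponent $\alpha=\nu\Delta$ depends on $\mu$ and does not in general satisfy this relation. In particular its smaller root, which is below $2\nu$, never occurs among the solutions of the Theorem.

\section{Conclusions}

We treated a brane and a non-minimally coupled bulk scalar as a single nonlinear initial value problem. For every $\xi$, and every mass in the range (\ref{range}), we proved that the accelerating power-law cosmologies attract all nearby data. The scalar decays on the brane at least as fast as $t^{-\nu\Delta}$, and at exactly this rate for an open set of data. Its leading late-time effect on the expansion is a shift of the dark radiation constant, and $\hat\phi''$ is determined by the solution. We also proved that a brane with ordinary matter and a slightly detuned tension tends to de Sitter expansion, while the scalar decays faster than $a^{-2}$. Below the mass threshold the flat brane has a growing mode. For $\xi<\frac43\xi_c$ we showed that the nonlinear decay estimate fails immediately below it as well.

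These results concern small data that are homogeneous, isotropic and spatially flat along the brane. The admissible size $\eta$ depends on the parameters and is not explicit, because Lemma 2 uses compactness. As in~\cite{BDT}, the acceleration is driven by a brane component with $w<-1/3$. Large data, decelerating branes and the case of equality in (\ref{range}) are not covered.

\begin{thebibliography}{99}
\bibitem{SN} A.~G.~Riess et al., Astron.\ J.\ 116 (1998) 1009; S.~Perlmutter et al., Astrophys.\ J.\ 517 (1999) 565.
\bibitem{RS} L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ 83 (1999) 4690.
\bibitem{BDEL} P.~Bin\'etruy, C.~Deffayet, U.~Ellwanger and D.~Langlois, Phys.\ Lett.\ B 477 (2000) 285.
\bibitem{BDT} C.~Bogdanos, A.~Dimitriadis and K.~Tamvakis, hep-th/0611181.
\bibitem{LR} D.~Langlois and M.~Rodr\'{\i}guez-Mart\'{\i}nez, hep-th/0106245.
\bibitem{KNP} P.~Kanti, T.~Nakas and N.~Pappas, arXiv:1807.06880.
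\bibitem{FP} K.~Farakos and P.~Pasipoularides, hep-th/0504014; hep-th/0602200.
\bibitem{HTS} Y.~Himemoto, T.~Tanaka and M.~Sasaki, gr-qc/0112027.
\bibitem{LS} D.~Langlois and M.~Sasaki, hep-th/0302069.
\bibitem{Ba} A.~Bachelot, arXiv:1402.1071.
\bibitem{MC} S.~Mukohyama and A.~Coley, hep-th/0310140.
\bibitem{LSe} J.~E.~Lidsey and D.~Seery, hep-th/0509176.
\bibitem{BC} J.~Martin, G.~N.~Felder, A.~V.~Frolov, M.~Peloso and L.~Kofman, hep-th/0309001.
\bibitem{HS} G.~Holzegel and J.~Smulevici, arXiv:1103.3672.
\bibitem{DW} J.~Dunn and C.~Warnick, arXiv:1807.04986.
\bibitem{Ch} D.~Christodoulou, Commun.\ Math.\ Phys.\ 105 (1986) 337.
\bibitem{Si} L.~Simon, Calc.\ Var.\ Partial Differential Equations 5 (1997) 391.
\bibitem{BF} P.~Breitenlohner and D.~Z.~Freedman, Annals Phys.\ 144 (1982) 249.
\bibitem{HW} G.~Holzegel and C.~Warnick, arXiv:1312.5332.
\end{thebibliography}

\end{document}
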